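\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\ttau}{\tilde\tau}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pardeg}{pardeg}

\title[Automorphism fixed points: a short proof]{A short proof of the Andersen--Grove theorem on automorphism fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fixed points, equivariant bundles, parabolic bundles, moduli spaces}
\subjclass[2020]{14H60, 14D20, 14H37}

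\begin{document}

\begin{abstract}
An automorphism of a curve acts on the moduli space of semistable rank two bundles with a given invariant determinant. Andersen and Grove described the fixed locus by parabolic bundles on the quotient curve. We derive their description from one local formula and one count of homomorphisms. We also correct its statement in one case, and the accompanying statement on normalisation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\tau$ be an automorphism of order $n$ of a connected smooth projective complex curve $X$, of any genus, and let $\pi\colon X\to Y$ be the quotient map. Write $r$ for the greatest common divisor of the lengths of the orbits. Fix a line bundle $\Lambda$ with $\tau^*\Lambda\cong\Lambda$. Let $M$ be the moduli space of semistable rank two bundles on $X$ with determinant $\Lambda$, and let $|M|$ be the reduced fixed locus of $\tau$ in $M$.

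Andersen and Grove construct a map $\F\colon P_a\to|M|$, where $P_a$ is a finite disjoint union of moduli spaces of parabolic bundles on $Y$. Their main theorem \cite[Theorem 3.4]{AG} says that $\F$ is onto and determines all its fibres. They deduce a description of the normalisation of $|M|$ \cite[Theorem 4.3]{AG}. Our purpose is to prove these results briefly, without using any result of \cite{AG}.

The argument runs as follows. One formula, \eqref{eq:Psi}, turns parabolic bundles on $Y$ into equivariant bundles on $X$. Every bundle preserved by $\tau$ can be made equivariant by taking an $n$-th root of an automorphism, and so $\F$ is onto. Finally, if $E$ comes from a stable point of $P_a$ and $E'$ from any point, then
\[
\dim\Hom_X(E,E')=\#\{\mu\in\mathbb C:\ \mu^n=\mu^2=1,\ \mu E\cong E'\},
\]
where $\mu E$ denotes $E$ with its lift of $\tau$ multiplied by $\mu$. This identity gives the fibre through every stable point. For $E'=E$ it also tells which stable points have a non-stable image. The other fibres consist of sums of line bundles and can be read off directly.

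These steps replace the iterated elementary modifications of \cite{AG}, the case analysis on an intermediate double cover with its appeal to Narasimhan and Ramanan, and the appendix on $\ker\pi^*$. The proof of the main theorem is complete at the end of Section 3.

Two statements of \cite{AG} must be corrected. Our numbering and our corrections refer to the arXiv version of May 2002; we have not compared it with the journal version.

First, let $n$ be even. Then $P_a$ has an involution, and we write $P_a^{s,i}$ for the set of its stable fixed points. This agrees with \cite{AG} for even $r$, but for odd $r$ that paper sets $P_a^{s,i}=\emptyset$. If the set is indeed empty, our Theorem \ref{thm:main} is again their statement. If it is not, their statement is false. Thus Theorem \ref{thm:main} contains the original theorem in every case in which that theorem holds, and settles the other cases too.

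Second, the normalisation theorem holds as stated when $Y$ has genus at least two, but in lower genus one must discard the components of $P_a$ without stable points (Theorem \ref{thm:normal}). The hyperelliptic involution shows that both corrections are needed.

The fixed locus is of interest because it governs the quantum invariants of finite order mapping tori \cite{A}. Later work treats more general group actions. Schaffhauser \cite{Sc} analyses the fixed points in the stable locus. Barajas, Basu and Garc\'ia-Prada \cite{BBG} describe the stable and simple fixed points for Higgs bundles. Ouaras and Zelaci \cite{OZ} study the moduli spaces of equivariant bundles themselves. We know of no treatment other than \cite{AG} of all the fibres of $\F$.

The tools used here are classical. The space $P_a$, the map $\F$ and the equivalence relations below are those of \cite{AG}. Proposition \ref{prop:dict} is the rank two case of the correspondence of Seshadri, Mehta--Seshadri and Biswas \cite{S1,MS,B}; we include its proof. Lemma \ref{lem:lift} is standard linear algebra; for simple objects compare \cite[Lemma 1]{Pl}. The count of homomorphisms is the Schur lemma argument of Clifford theory \cite{C}. The double cover that appears in the hyperelliptic example is known: see Kumar \cite{K} and, in genus two, Heu and Loray \cite{HL}.

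\section{Equivariant Bundles}

Let $B\subset Y$ be the branch locus. For $y\in Y$ let $k=k(y)$ be the length of the orbit $\pi^{-1}(y)$, which we regard as a reduced divisor, and put $e=e(y)=n/k$. At $x\in\pi^{-1}(y)$ and at $y$ choose local coordinates $z$ and $t$ with $t=z^e$. Then $\tau^k$ is the rotation $z\mapsto\xi z$ by a primitive $e$-th root of unity $\xi=\xi_y$. Let $\zeta_n$ be the group of $n$-th roots of unity.

An \emph{equivariant bundle} is a bundle $E$ on $X$ with a \emph{lift}, that is, a bundle map $\ttau$ covering $\tau$ with $\ttau^n=1$. Isomorphisms between equivariant bundles are understood to respect the lifts. The action on sections is $s\mapsto\ttau\circ s\circ\tau^{-1}$, so $\tau^k$ multiplies the function $z$ by $\xi^{-1}$. For $\mu\in\zeta_n$, the \emph{twist} $\mu E$ is $E$ with the lift $\mu\ttau$.

\begin{lemma}\label{lem:lift}
Every vector bundle $V$ with $\tau^*V\cong V$ has a lift.
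\end{lemma}

\begin{proof}
Let $\sigma$ be an invertible bundle map covering $\tau$. Then $u=\sigma^n$ is an invertible element of the finite-dimensional algebra $\End V$. Choose a polynomial $p$ that agrees with a branch of $\lambda^{-1/n}$ at each root of the minimal polynomial of $u$, to the multiplicity of that root. Then $p(u)^n=u^{-1}$, and $p(u)$ commutes with $\sigma$. Hence $(\sigma p(u))^n=1$.
\end{proof}

The automorphisms of a line bundle are constants. So the lifts on an invariant line bundle are pairwise non-isomorphic, and $\zeta_n$ permutes them simply transitively. Let $\Delta$ be $\Lambda$ with a chosen lift. Put $\D=\{\Delta\}$ if $n$ is odd. If $n$ is even, fix a non-square $\nu\in\zeta_n$ and put $\D=\{\Delta,\nu\Delta\}$. Thus $\D$ contains exactly one lift on $\Lambda$ from each class modulo squares. In rank two we have $\det(\mu E)=\mu^2\det E$.

\begin{definition}
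A \emph{labelled line bundle} on $Y$ is a line bundle $N$ with an integer $0\le d(y)<e(y)$ for each $y\in B$. A \emph{labelled bundle of rank two} is a rank two bundle $W$ with integers $0\le d_1(y)\le d_2(y)<e(y)$ for each $y\in B$, and with a line $F_y\subset W_y$ wherever $d_1(y)<d_2(y)$.
\end{definition}

These are parabolic bundles, the weights being the labels divided by $e$. So $\pardeg$ is the degree plus the sum of all the weights. A line subbundle $N\subset W$ receives the label $d_2(y)$ if $N_y=F_y$, and $d_1(y)$ otherwise; the quotient $W/N$ receives the other label. We call $W$ \emph{semistable} if $\pardeg N\le\frac12\pardeg W$ for all $N$, and \emph{stable} if the inequality is always strict. These conditions involve the labels only through $w=(d_2-d_1)/e$. In a sum of two labelled line bundles, $F_y$ is the fibre of the summand with the larger label.

Let $W^-\subset W$ be the sheaf of sections whose value at $y$ lies in $F_y$ wherever $F_y$ is defined. Put $D_i=\sum_y d_i(y)\pi^{-1}(y)$, and in rank one $D=\sum_y d(y)\pi^{-1}(y)$. Define
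\begin{equation}\label{eq:Psi}
\Psi(N)=\pi^*N(D),\qquad \Psi(W)=\pi^*W(D_1)+\pi^*W^-(D_2).
\end{equation}
The sum is taken among the meromorphic sections of $\pi^*W$, and the lifts are the natural ones.

Call a frame $s_1,s_2$ of $W$ near $y$ \emph{adapted} if $s_2(y)\in F_y$; there is no condition if $d_1=d_2$. When $d_1<d_2$, the sheaf $W^-$ has the frame $ts_1,s_2$. Since $e-d_2>-d_1\ge-d_2$, in either case $\Psi(W)$ is a vector bundle with frame
\begin{equation}\label{eq:frame}
z^{-d_1}s_1,\quad z^{-d_2}s_2
\end{equation}
near $x$. We omit $\pi^*$ from the notation for sections.

\begin{proposition}\label{prop:dict}
In ranks one and two, $\Psi$ is a bijection from isomorphism classes of labelled bundles to isomorphism classes of equivariant bundles. It respects direct sums, and
\[
\det\Psi(W)=(\pi^*\det W)(D_1+D_2),\qquad \deg\Psi=n\pardeg .
\]
The map $N\mapsto\Psi(N)$ is a bijection from the line subbundles of $W$ to the invariant line subbundles of $\Psi(W)$, and $\Psi(W)/\Psi(N)=\Psi(W/N)$.
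\end{proposition}

\begin{proof}
We construct the inverse in rank two; in rank one, omit an index and the flag. Let $E$ be equivariant, and let $W\subset\pi_*E$ be the sheaf of invariant sections. Over a small disc around $y$, these are the same as the $\ttau^k$-invariant sections on the disc around $x$.

Take an eigenbasis of $E_x$ for $\ttau^k$, extend it to local sections, and project these to their eigenspaces by averaging. This gives a frame with $\ttau^kv_i=\xi^{d_i}v_i$, where $0\le d_1\le d_2<e$. A section $f_1v_1+f_2v_2$ is invariant exactly when each $f_i$ is $z^{d_i}$ times a holomorphic function of $t$. So $W$ is a vector bundle with frame $s_i=z^{d_i}v_i$. If $d_1<d_2$, let $F_y$ consist of the values in $W_y$ of the invariant sections that vanish to order greater than $d_1$ as sections of $E$. This line does not depend on the frame, and it is spanned by $s_2(y)$.

The natural map $\pi^*W\to E$ is an isomorphism away from $\pi^{-1}(B)$, and by \eqref{eq:frame} it identifies $\Psi(W)$ with $E$. Conversely, if $E=\Psi(W)$, we may take \eqref{eq:frame} as the frame $v_1,v_2$, and the construction returns $W$ with its labels and flags.

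The assertions on sums and determinants follow from \eqref{eq:frame}, and the one on degrees from $k=n/e$. Given $N\subset W$, choose an adapted frame in which $N$ is generated by $s_2$ if $N_y=F_y$, and by $s_1$ otherwise. Then \eqref{eq:frame} shows that $\Psi(N)$ is a subbundle with quotient $\Psi(W/N)$. Lastly, an invariant line subbundle $L$ has a non-zero invariant meromorphic section, by the rank one case. This is a meromorphic section of $W$, and it spans a line subbundle $N$. The subbundles $L$ and $\Psi(N)$ agree generically, so they are equal.
\end{proof}

The bundle $\Psi(W)$ is the one given by \cite[(2.24)]{AG}. Indeed, the $d_2-d_1$ elementary modifications made there replace $s_1$ by $z^{d_2-d_1}s_1$, and tensoring with $\cO(D_2)$ then gives \eqref{eq:frame}.

Define the twist $\mu W$ by $\Psi(\mu W)=\mu\Psi(W)$, and similarly $\mu N$. To compute it, write $\mu\cO_X=\Psi(A_\mu)$. The label $a_\mu$ of the line bundle $A_\mu$ satisfies $\xi^{a_\mu}=\mu^k$. For each label $d_i$ write
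\[
d_i+a_\mu=c_ie+d_i',\qquad c_i\in\{0,1\},\quad 0\le d_i'<e .
\]
Let $\alpha$ be a local generator of $A_\mu$. Then $\mu\Psi(W)=\Psi(W)\otimes\Psi(A_\mu)$ has the frame $z^{-d_i'}t^{-c_i}s_i\otimes\alpha$. Therefore $\mu W$ equals $W\otimes A_\mu$ away from $B$, and near $y\in B$
\begin{equation}\label{eq:twist}
\mu W=\begin{cases}
W\otimes A_\mu(c_1y)\ \text{ with labels }(d_1',d_2'), & \text{if }c_1=c_2,\\
W^-\otimes A_\mu(y)\ \text{ with labels }(d_2',d_1'), & \text{if }c_1<c_2.
\end{cases}
\end{equation}
In the first case the flag is unchanged. In the second case, which is an inverse elementary modification along $F_y$, the new flag is the image of $(W\otimes A_\mu)_y$. Line bundles follow the first rule.

We also obtain the kernel of $\pi^*\colon\Pic Y\to\Pic X$. By Proposition \ref{prop:dict}, pullback identifies $\Pic Y$ with the group of equivariant line bundles whose labels are zero. The bundle $\mu\cO_X$ has this property exactly when $\mu^{k(y)}=1$ for all $y$. Hence
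\begin{equation}\label{eq:ker}
\ker\pi^*=\{A_\mu:\mu^r=1\}\cong\zeta_r,\qquad\text{and}\qquad \mu W=W\otimes A_\mu\ \text{ if }\mu^r=1 .
\end{equation}

Call $W$ \emph{admissible} if $\det\Psi(W)\in\D$. By the determinant formula, $\det\Psi(W)\cong\Delta'$ means two things: $d_1+d_2$ is congruent modulo $e$ to the label of $\Delta'$, and $\det W$ is the line bundle $\bar\Delta$ determined by $\pi^*\bar\Delta\cong\Delta'(-D_1-D_2)$. The moduli space of semistable admissible bundles is therefore
\[
P_a=\coprod_{\Delta'\in\D}\ \coprod_{(d_1,d_2)}P(\bar\Delta,w).
\]
Here $(d_1,d_2)$ runs over the labels satisfying the congruence, and $P(\bar\Delta,w)$ is the moduli space of semistable rank two parabolic bundles with determinant $\bar\Delta$ and weight differences $w$.

As a set, $P_a=P_a^s\sqcup P_a^{ss}$. The points of $P_a^s$ are the stable admissible bundles, and those of $P_a^{ss}$ are the admissible sums $N_1\oplus N_2$ with $\pardeg N_1=\pardeg N_2$. Likewise $|M|=|M^s|\sqcup|M^{ss}|$. As in \cite{AG}, the superscript $ss$ means semistable but not stable.

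\section{The Fixed Points in the Moduli Space}

\begin{proposition}\label{prop:ss}
The bundle $E=\Psi(W)$ is semistable if and only if $W$ is. If $W$ is stable, then $E$ is polystable.
\end{proposition}

\begin{proof}
If $E$ is semistable, so is $W$, by Proposition \ref{prop:dict}. Let $W$ be semistable, and let $L\subset E$ be a line subbundle with $\deg L\ge\frac12\deg E$. If $L$ is invariant, then equality holds and $W$ is not stable. If $L$ is not invariant, the map $L\oplus\ttau L\to E$ is generically an isomorphism, so $2\deg L\le\deg E$. Then equality holds again, and the map is an isomorphism.
\end{proof}

Define $\F\colon P_a\to|M|$ by $\F[W]=[\Psi(W)]$. This respects S-equivalence, since $\Psi(W)$ is an extension of $\Psi(W/N)$ by $\Psi(N)$.

From now on we identify a point of $P_a$ with the equivariant bundle $\Psi(W)$, where $W$ is its stable or split representative. The underlying bundle is polystable. So two points have the same image under $\F$ exactly when their underlying bundles are isomorphic.

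Let $\Gamma=\{\mu\in\zeta_n:\mu^2=1\}$. It is trivial for odd $n$ and equals $\zeta_2$ for even $n$. Twisting by $\Gamma$ preserves determinants and invariant subbundles. Hence $\Gamma$ acts on $P_a$, preserving $P_a^s$ and leaving $\F$ unchanged. We denote quotients by $\Gamma$ with a bar. Write $P_a^s=P_a^{s,g}\sqcup P_a^{s,i}$, where $P_a^{s,i}$ is the set of stable points with non-trivial stabiliser in $\Gamma$. Let $T$ be the group generated by the involutions in $\ker\pi^*$; it acts by tensor product.

\begin{theorem}\label{thm:main}
The map $\F\colon P_a\to|M|$ is surjective and its fibres are finite. With the relations $\sim_o$ and $\sim_e$ of point 1 below, the following hold.
\begin{enumerate}
\item[(a)] If $n$ is odd, $\F$ induces bijections
\[
P_a^s\longrightarrow|M^s|,\qquad P_a^{ss}/{\sim_o}\longrightarrow|M^{ss}|.
\]
\item[(b)] If $n$ is even, $\F$ factors through $\bar P_a=P_a/\zeta_2$. The action of $\zeta_2$ preserves stability, and for even $r$ it is the action of $T$. The map $\F$ induces bijections
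\[
\bar P_a^{s,g}\longrightarrow|M^s|,\qquad \bar P_a^{s,i}\sqcup(\bar P_a^{ss}/{\sim_e})\longrightarrow|M^{ss}|.
\]
\end{enumerate}
\end{theorem}

\subsection*{1. The relations on $P_a^{ss}$}
For equivariant line bundles $L_1,L_2$ with $L_1\oplus L_2\in P_a^{ss}$, put
\[
L_1\oplus L_2\ \sim_o\ \mu L_1\oplus\mu^{-1}L_2\qquad(\mu\in\zeta_n).
\]
For even $n$, let $\sim_e$ be the equivalence relation generated by $\sim_o$ and by
\[
L_1\oplus L_2\ \sim\ \nu L_1\oplus L_2\qquad(L_1\otimes L_2\cong\Delta).
\]
Taking $\mu=-1$ shows that $\sim_e$ descends to $\bar P_a^{ss}$. On $Y$, both relations are computed by the first line of \eqref{eq:twist}: each summand has its label shifted and is tensored with a line bundle depending only on the label and the root of unity.

\subsection*{2. The involution}
Let $n$ be even. The label $a_{-1}(y)$ is $0$ if $k(y)$ is even, and $e/2$ if $k(y)$ is odd. So by \eqref{eq:twist} the involution adds $\frac12$ modulo $1$ to both weights at the points with $k$ odd. It makes an inverse elementary modification at those of these points where $d_1<e/2\le d_2$, and it tensors with a line bundle depending only on the labels. If $r$ is even, \eqref{eq:ker} shows that $T=\{\cO_Y,A_{-1}\}$ and that the involution is $W\mapsto W\otimes A_{-1}$.

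\medskip
The theorem rests on the following count, in which $\Hom_X$ denotes all maps between the underlying bundles.

\begin{lemma}\label{lem:hom}
If $E\in P_a^s$ and $E'\in P_a$, then
\[
\dim\Hom_X(E,E')=\#\{\mu\in\Gamma:\mu E\cong E'\}.
\]
\end{lemma}

\begin{proof}
The operator $\varphi\mapsto\ttau'\varphi\ttau^{-1}$ on $\Hom_X(E,E')$ has order dividing $n$, so it is diagonalisable. Its $\mu$-eigenspace consists of the equivariant maps $\mu E\to E'$.

Let $\varphi\ne0$ be such a map. If $\varphi$ had generic rank one, its kernel would be an invariant line subbundle of $E$, of degree less than $\frac12\deg E$ because $E\in P_a^s$. The image would then have degree greater than $\frac12\deg E'$, which is impossible as $E'$ is semistable. So $\varphi$ has generic rank two, and it is an isomorphism because the degrees agree.

Two linearly independent maps have a non-zero linear combination that is singular at a given point. Hence the $\mu$-eigenspace has dimension one if $\mu E\cong E'$, and is zero otherwise. In the first case $\mu^2\det E\cong\det E'$ with both determinants in $\D$, and this forces $\mu^2=1$.
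\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The assertions about the involution have been proved above.

Represent a point of $|M|$ by a polystable bundle $V$. Then $\tau^*V\cong V$, so $V$ has a lift by Lemma \ref{lem:lift}. After a twist, its determinant lies in $\D$. By Propositions \ref{prop:dict} and \ref{prop:ss}, $V=\Psi(W)$ with $W$ admissible and semistable. Thus $\F$ is surjective.

Let $E\in P_a^s$. If $\F(E')=\F(E)$, then $\Hom_X(E,E')\neq0$, so $E'\in\Gamma E$ by Lemma \ref{lem:hom}. The fibre through $E$ is therefore its $\Gamma$-orbit. The same lemma shows that $\dim\End_X E$ is $1$ on $P_a^{s,g}$ and $2$ on $P_a^{s,i}$. A polystable bundle is stable exactly when its endomorphisms are scalars. Hence $\F(E)\in|M^s|$ if and only if $E\in P_a^{s,g}$.

Every other fibre is contained in $P_a^{ss}$ and lies over $|M^{ss}|$. If it contains $L_1\oplus L_2$, then each of its points has the form $\mu_1L_1\oplus\mu_2L_2$ with $\mu_1,\mu_2\in\zeta_n$, because the summands of a polystable bundle are unique. In particular the fibre is finite. If the two points have the same determinant in $\D$, as they must for odd $n$, then $\mu_1\mu_2=1$ and they are related by $\sim_o$. Otherwise, exchanging the two points if necessary, we have $L_1\otimes L_2\cong\Delta$ and $\mu_1\mu_2=\nu$. Then
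\[
L_1\oplus L_2\ \sim\ \nu L_1\oplus L_2\ \sim_o\ \mu_1L_1\oplus\mu_2L_2 .
\]
Conversely, neither relation changes the underlying bundle. So these fibres are the classes of $\sim_o$ for odd $n$, and of $\sim_e$ for even $n$. This gives all four bijections.
\end{proof}

\section{The Morphism and the Normalisation}

We use the following standard facts; see \cite{MS,S2}, and \cite{Y} for a construction in arbitrary genus. Each $P(\bar\Delta,w)$ is projective, possibly empty, and its stable points form an open set. It is a good quotient of a smooth quasi-projective scheme $R$ by a reductive group, so it is normal. The quotient map classifies a family of semistable parabolic bundles on $R\times Y$. Every family of semistable objects of the given type has a classifying morphism to $P(\bar\Delta,w)$, and the same holds for $M$.

\begin{proposition}
The action of $\Gamma$ on $P_a$ is algebraic, and $\F$ is a finite morphism.
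\end{proposition}

\begin{proof}
Apply \eqref{eq:Psi} to the family on $R\times Y$. Adapted frames exist locally on $R\times Y$, so the resulting coherent sheaf on $R\times X$ has the local frames \eqref{eq:frame}. It is therefore a vector bundle, whose restriction to $\{\rho\}\times X$ is $\Psi(W_\rho)$. Its classifying morphism $R\to M$ is constant on orbits, and so descends to $P(\bar\Delta,w)$, where it equals $\F$. The same argument with \eqref{eq:twist} applies to the involution. Finally, a projective morphism with finite fibres is finite.
\end{proof}

It follows that $\bar P_a=P_a/\Gamma$ is normal and projective, and that $\F\colon\bar P_a\to|M|$ is finite. The next dimension count serves only to show that components contain stable points. Let $g_Y$ be the genus of $Y$.

\begin{lemma}\label{lem:dense}
If $g_Y-1+\sum_{y\in B}\min(w(y),1-w(y))>0$, then the stable points are dense in $P(\bar\Delta,w)$.
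\end{lemma}

\begin{proof}
Let $S=\{y\in B:w(y)\ne0\}$. The stack of parabolic bundles $W$ with an isomorphism $\det W\cong\bar\Delta$ is smooth of pure dimension $3(g_Y-1)+|S|$. Consider the stack of such $W$ together with a line subbundle $N$ of degree $b$, with $N_y=F_y$ exactly for $y$ in a given set $I\subset S$. By Riemann--Roch its dimension is
\[
(g_Y-1)+(g_Y-1+\deg\bar\Delta-2b)+(|S|-|I|),
\]
where the three terms account for $N$, the extension and the remaining flags. The equation $\pardeg N=\frac12\pardeg W$ reads $2b-\deg\bar\Delta=\sum_{S\setminus I}w-\sum_Iw$. When it holds, the first dimension exceeds the second by
\[
g_Y-1+\sum_I(1-w)+\sum_{S\setminus I}w>0 .
\]
Forgetting $N$ is a representable morphism, and there are finitely many $I$. So the stable bundles are dense in the open substack of semistable ones, and hence in the moduli space.
\end{proof}

\begin{theorem}\label{thm:normal}
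Let $\bar P_a^\circ$ be the union of the components of $\bar P_a$ that contain a stable point. Then $\F$ maps these components onto distinct irreducible components of $|M|$, and it is the normalisation of each. Moreover:
\begin{enumerate}
\item[(a)] If $g_Y\ge2$, then $\bar P_a^\circ=\bar P_a$, and $\F\colon\bar P_a\to|M|$ is the normalisation.
\item[(b)] If $g_Y=1$ and $B\ne\emptyset$, then $\F\colon\bar P_a^\circ\to|M|$ is the normalisation.
\item[(c)] If $g_Y=0$, the other components of $\bar P_a$ are points. So any other component of $|M|$ is an isolated point.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z$ be a component of $\bar P_a^\circ$ and $Z^s$ its stable locus, which is open in $\bar P_a$ and dense in $Z$. By Theorem \ref{thm:main}, each point of $Z^s$ is a whole fibre of $\F\colon\bar P_a\to|M|$. Since $\F$ is closed and surjective,
\[
\F(Z^s)=|M|\setminus\F(\bar P_a\setminus Z^s)
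\]
is open in $|M|$. These open sets are irreducible and pairwise disjoint, so their closures $\F(Z)$ are distinct irreducible components. The map $Z\to\F(Z)$ is finite and generically injective, hence birational. As $Z$ is normal, it is the normalisation.

Part (a) follows from Lemma \ref{lem:dense}.

For (b) we must show that the fibre through a point $L_1\oplus L_2\in P_a^{ss}$ meets $\bar P_a^\circ$. Pick $y\in B$. If $L_1$ and $L_2$ have the same label at $y$, twist $L_1$ by a primitive $n$-th root of unity; this changes its label, since $k(y)<n$. Then twist both summands by a common root of unity to bring the determinant into $\D$. The new point lies in the same fibre and has $w(y)\ne0$, so Lemma \ref{lem:dense} applies to it.

For (c), note that $P_a^{ss}$ is finite when $Y=\mathbb P^1$, because a labelled line bundle is then determined by its labels and its parabolic degree.
\end{proof}

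The only case left out of (a)--(c) is that of two elliptic curves, and it is a true exception. If $\Lambda$ is trivial and $\tau$ is a translation of odd order $n>1$, then $\F$ is the map $\Pic^0(Y)/{\pm1}\to\Pic^0(X)/{\pm1}$, which has degree $n$ by \eqref{eq:ker}.

\section{The Hyperelliptic Involution}

Let $X$ be hyperelliptic of genus $g\ge2$, let $\tau$ be the hyperelliptic involution, and let $\Lambda=\cO_X$. Then $Y=\mathbb P^1$, $n=2$, $r=1$ and $|B|=2g+2$. The set $\D$ consists of $\cO_X$ and its twist $-\cO_X$.

For the determinant $\cO_X$ we have $d_1=d_2$ everywhere. There are no flags, and this part of $P_a$ is a finite set of split bundles. For $-\cO_X$ the labels are $(0,1)$ everywhere, and we get the single space $\cP=P(\cO(-g-1),\frac12)$.

Since $\tau^*L\cong L^{-1}$ for all $L\in\Pic^0(X)$, every bundle $L\oplus L^{-1}$ is fixed. Thus $|M^{ss}|$ is the whole Kummer variety, of dimension $g$. On the other hand $P_a^{ss}$ is finite. With the convention $P_a^{s,i}=\emptyset$ for odd $r$, Theorem 3.4 of \cite{AG} would make $|M^{ss}|$ finite, so that convention cannot stand.

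The missing points are the bundles $E=L\oplus\tau^*L$ with $L^2\not\cong\cO_X$, with the lift that exchanges the summands. The summands are the only line subbundles of degree zero, and neither is invariant, so $E\in P_a^s$. The map $\operatorname{diag}(1,-1)$ is an isomorphism $E\cong-E$, so $E\in P_a^{s,i}$. The proof of \cite[Lemma 3.13]{AG} rules out such bundles on the ground that the eigenvalues $1,-1$ at a fixed point cannot occur on a pullback from $Y$. But $E$ need not be a pullback; these eigenvalues just say that its labels are $(0,1)$.

The example also shows why Theorem \ref{thm:normal} involves $\bar P_a^\circ$. The bundle $\cO_Y\oplus\cO_Y$ with zero labels is an isolated point of $\bar P_a$. Its image lies on the Kummer variety, and so is not a component of $|M|$. Discarding such points gives the following description; compare \cite{K,HL}.

\begin{proposition}
The map $\F\colon\cP/\zeta_2\to|M|$ is bijective, and it is the normalisation of $|M|$.
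\end{proposition}

\begin{proof}
Every point with determinant $\cO_X$ is related by $\sim$ to a point of $\cP$. Two non-stable points of $\cP$ with the same image are related by $\sim_o$, and for $n=2$ the classes of $\sim_o$ are the $\zeta_2$-orbits. So the map is bijective by Theorem \ref{thm:main}. The quantity in Lemma \ref{lem:dense} equals $g>0$, so $\cP/\zeta_2=\bar P_a^\circ$, and Theorem \ref{thm:normal} applies.
\end{proof}

\end{document}
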